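# Double recurrence and entropy for actions of countable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hochman proved that a homeomorphism of positive entropy has a pair of points that is not two-sided recurrent. We prove this for every countably infinite group, for free ergodic actions of positive Rokhlin entropy, and deduce it for actions of positive topological sofic entropy. For free actions of amenable groups, the non-recurrent pair can also be taken mean asymptotic and inside any set of full measure. We prove a converse for all ICC groups and all finitely generated torsion-free groups: every free ergodic action of zero Rokhlin entropy has a doubly minimal model. The converse fails for $F_2\times\mathbb Z/2$.

## 1. Introduction

Throughout, $G$ is a countably infinite group. A *$G$-system* is a compact metric space $(X,d)$ on which $G$ acts by homeomorphisms. A point is *recurrent* if it returns to each of its neighbourhoods under infinitely many elements of $G$. The system is *doubly recurrent* if every point of $X\times X$ is recurrent for the diagonal action.

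A *model* of a probability-preserving action is a $G$-system with an invariant measure isomorphic to that action. Freeness of measure-preserving actions is understood modulo null sets. The *Rokhlin entropy* $h^{\rm Rok}$ of an ergodic action is the infimum of the Shannon entropies of its countable generating partitions. For free actions of amenable groups it equals Kolmogorov–Sinai entropy [ST].

### Previous results

For $G=\mathbb Z$ the following is known.

* Weiss [W] showed that *doubly minimal* systems have zero entropy. These are the systems in which every pair of points from different orbits has a dense orbit. He also showed that every aperiodic ergodic system of zero entropy has a doubly minimal model.
* Hochman [H, Theorem 1.1] showed that double recurrence already forces zero entropy, answering a question of Weiss.
* In positive entropy, every conull set contains a mean asymptotic pair of distinct points. This is due to Ornstein and Weiss [OW] for finite entropy and to Hochman [H, Theorem 1.2] for infinite entropy.

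For amenable groups, Downarowicz and Więcek [DW] found pairs that are asymptotic along a random order. Recently Bitar, Donoso and Petite proved that doubly minimal actions of amenable groups have zero entropy, and constructed faithful doubly minimal actions of $\mathbb Z^d$ [BDP, Proposition 5.14 and Theorem 5.17]. I know of no earlier extension of Hochman's recurrence theorem, or of Weiss's model theorem, to the classes of groups treated below.

### New results

**Theorem A.** *Let $G$ be any countably infinite group. Let $\mu$ be an ergodic invariant probability measure on a $G$-system $X$, with almost surely finite stabilizers and $h^{\rm Rok}(X,\mu)\in(0,\infty]$. Let $X_0\subseteq X$ be conull.*

1. *For $\mu$-almost every $x$ there is $y\in X_0$ such that $(x,y)$ is not recurrent.*
2. *If $G$ is amenable and the action is free, then $y$ can be chosen so that, in addition,*
$$\inf_{W}\ \sup_{g\in G}\ \frac1{|W|}\sum_{w\in W}d(wgx,wgy)=0, \tag{1}$$
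*where $W$ ranges over nonempty finite subsets of $G$.*

Condition (1) implies that $(x,y)$ is mean asymptotic along every left Følner sequence. Thus part 2 strengthens [H] even for $\mathbb Z$: a single pair witnesses both of its theorems.

**Corollary B.** *If $G$ is sofic, a doubly recurrent $G$-system has topological sofic entropy at most $0$ for every sofic approximation. In particular, if $G$ is amenable, it has zero topological entropy.*

Let $\Delta$ be the FC-centre of $G$, the normal subgroup of elements with finite conjugacy class. Consider the condition

$$(*)\qquad \Delta\text{ is trivial ($G$ is ICC), or $G$ is finitely generated and $\Delta$ is infinite.}$$

It holds for every infinite finitely generated group with no nontrivial finite normal subgroup, such as $\mathbb Z^d$, the free groups $F_r$, and $\mathrm{SL}_3(\mathbb Z)$.

**Theorem C.** *Assume $(*)$. Every free ergodic action of $G$ with zero Rokhlin entropy has a model which is a free minimal subshift $Z$, such that $(z,z')$ has dense orbit in $Z\times Z$ whenever $z'\notin\Delta z$. This model is doubly recurrent.*

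The exception is unavoidable: for $t\in\Delta$, the orbit of $(z,tz)$ lies in a finite union of graphs. For abelian $G$ the conclusion is exactly double minimality. For ICC groups, every off-diagonal pair has a dense orbit. Theorems A and C together give a characterization.

**Corollary D.** *Assume $(*)$. A free ergodic action of $G$ has zero Rokhlin entropy if and only if it has a doubly recurrent model.*

I do not settle the converse for all groups outside $(*)$, but some hypothesis is necessary.

**Proposition E.** *The group $F_2\times\mathbb Z/2$ has a free ergodic action of zero Rokhlin entropy with no doubly recurrent model.*

### Sources of the ideas

Theorem A implements Hochman's heuristic of using two coordinates, one fixed in the past and the other in the future. We construct the coordinates measurably, using Seward's generator theorem. Their discontinuities are then absorbed into a factor of small entropy, a device from [OW].

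Theorem C follows Weiss's general plan of using zero entropy to make room for inserted patterns. The random templates, the two sizes of tiles and the element $\tau$ in Lemma 5.2 are adapted from Frisch, Tamuz and Vahidi Ferdowsi [FTV]. The use of labelled markers to force freeness comes from Gao, Jackson and Seward [GJS].

We use two classical facts about groups. *Dicman's lemma* says that a finite conjugation-invariant set of torsion elements generates a finite normal subgroup. *Neumann's lemma* says that a group is not a finite union of cosets of subgroups of infinite index.

## 2. Entropy tools

Let $G$ act ergodically on a non-atomic standard probability space $(X,\mu)$. A *factor* is an invariant sub-$\sigma$-algebra, and $\sigma$-algebras are compared modulo null sets. We identify countably valued Borel functions with partitions, and write $\langle\xi\rangle$ for the factor generated by $\xi$.

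The *outer Rokhlin entropy* of $\xi$ relative to a factor $\mathcal F$ is
$$h(\xi\mid\mathcal F)=\inf\{H(\beta\mid\mathcal F):\ \beta\text{ a countable partition},\ \xi\subseteq\langle\beta\rangle\vee\mathcal F\}.$$
It is at most $H(\xi\mid\mathcal F)$ and it decreases as $\mathcal F$ grows. Also, $h(\xi\mid\mathcal F)\le h(\eta\mid\mathcal F)$ if $\xi\subseteq\langle\eta\rangle\vee\mathcal F$. We write $h(\xi)$ when $\mathcal F$ is trivial.

We use three published results.

**(F1)** [AS, Corollary 1.5] $h(\xi\mid\mathcal F)\le h(\eta\mid\mathcal F)+h(\xi\mid\mathcal F\vee\langle\eta\rangle)$.

**(F2)** [S1, Corollary 1.2] If $H(\beta\mid\mathcal F)<\log k$, then $\beta\subseteq\langle\alpha\rangle\vee\mathcal F$ for some partition $\alpha$ with at most $k$ atoms. Freeness is not required.

To get this form of (F2), apply the cited relative generator theorem to the factor $\langle\beta\rangle\vee\mathcal F$. That factor can be made non-atomic by first refining $\beta$, at arbitrarily small cost in entropy, so that it has infinitely many atoms of positive measure.

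**(F3)** [ST] A free action has two-set partitions of arbitrarily small entropy that generate free factors.

**Lemma 2.1.** *If $S\in\mathcal F$ and $h(\xi\mid\mathcal F)<\mu(S)\log k$, then there is $c:X\to\{0,\dots,k-1\}$, vanishing off $S$, with $\xi\subseteq\langle c\rangle\vee\mathcal F$.*

*Proof.* Choose $\beta$ with $\xi\subseteq\langle\beta\rangle\vee\mathcal F$ and $H(\beta\mid\mathcal F)<\mu(S)\log k$. By ergodicity there are $\mathcal F$-measurable sets $S_g\subseteq S$ such that the sets $gS_g$, $g\in G$, partition $X$.

Define $\beta_g(x)=\beta(gx)$ on $S_g$, and give $\beta_g$ a dummy value on $S\setminus S_g$. Since $\sum_g\mu(S_g)=1$, almost every point lies in finitely many $S_g$. Hence $\beta'=(\beta_g)_g$ is a countable partition of $S$. Its $G$-translates, together with $\mathcal F$, determine $\beta$. For the normalized measure $\mu_S$,
$$\mu(S)H_{\mu_S}(\beta'\mid\mathcal F|_S)\le\sum_g\mu(S)H_{\mu_S}(\beta_g\mid\mathcal F|_S)=H(\beta\mid\mathcal F)<\mu(S)\log k.$$

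For each $g$, extend the map $g:S\cap g^{-1}S\to gS\cap S$ to an automorphism $\gamma_g$ of $S$ that is given by elements of $G$ on countably many $\mathcal F$-measurable pieces. This is possible because the two complements have equal measure, so they can be matched greedily along an enumeration of $G$ (see [S1, Lemma 3.5]).

The free group on the symbols $\gamma_g$ acts ergodically on $S$ and preserves $\mathcal F|_S$. By (F2), there is $c:S\to\{0,\dots,k-1\}$ whose translates under this group, together with $\mathcal F|_S$, determine $\beta'$. Extend $c$ by zero. All those translates are $\langle c\rangle\vee\mathcal F$-measurable, which proves the lemma. ∎

Given $\ell:X\to(0,1)$ and $a:X\to\{0,1\}$, let $\mathcal P^-(a)$ be the $\sigma$-algebra generated by the functions
$$x\mapsto a(gx)\,\mathbf 1[\ell(gx)<\ell(x)],\qquad g\in G.$$
Define $\mathcal P^+(a)$ in the same way with the inequality reversed. The next lemma is a form of Seward's random-past bound [S2].

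**Lemma 2.2.** *If $\ell$ is $\mathcal F$-measurable, then $h(a\mid\mathcal F)\le H(a\mid\mathcal F\vee\mathcal P^{\pm}(a))$.*

*Proof.* Replacing $\ell$ by $1-\ell$ interchanges the signs, so consider $\mathcal P^-$. Put
$$\ell_n=\lfloor2^n\ell\rfloor,\qquad a_j=a\,\mathbf 1[\ell_n=j],\qquad \mathcal F_j=\mathcal F\vee\langle a_0,\dots,a_{j-1}\rangle.$$
Let $\mathcal P_n$ be generated by $\mathcal F$ and the functions $a(gx)\mathbf 1[\ell_n(gx)<\ell_n(x)]$. The $\sigma$-algebras $\mathcal F_j$ and $\mathcal P_n$ have the same trace on $\{\ell_n=j\}\in\mathcal F$. So (F1) gives
$$h(a\mid\mathcal F)\le\sum_{j<2^n}H(a_j\mid\mathcal F_j)=H(a\mid\mathcal P_n).$$
The $\mathcal P_n$ increase to $\mathcal F\vee\mathcal P^-(a)$, and martingale convergence finishes the proof. ∎

## 3. Non-recurrent pairs

We prove Theorem A(1). Almost every orbit is infinite, so $\mu$ is non-atomic. We may assume that $X_0$ is Borel and invariant.

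### Step 1: an order of small entropy

There is a two-valued $\xi$ with $h(\xi)>0$. Otherwise, take sets $A_n$ generating the Borel $\sigma$-algebra, and partitions $\beta_n$ with $A_n\in\langle\beta_n\rangle$ and $H(\beta_n)<\varepsilon2^{-n}$. Their join has entropy at most $\varepsilon$, so it is countable modulo null sets, and it generates. This contradicts $h^{\rm Rok}>0$.

The law of the stabilizer of $x$ is an ergodic conjugation-invariant measure on the countable set of finite subgroups. It is therefore carried by a finite conjugacy class. By Dicman's lemma, some finite normal subgroup $N$ contains almost every stabilizer. In the free case take $N=\{e\}$.

The group $G/N$ acts freely on $X/N$. By (F3), there is an $N$-invariant two-valued function $\eta$, with $H(\eta)<h(\xi)$, such that $\mathcal F=\langle\eta\rangle$ is a free $G/N$-factor. A Borel injection of this factor into $(0,1)$ gives an $\mathcal F$-measurable function $\ell$ such that, almost surely,
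$$\ell(gx)\ne\ell(x)\qquad\text{for all }g\notin N. \tag{2}$$
The factor $\mathcal F$ is non-atomic. By (F1), $r:=h(\xi\mid\mathcal F)\in(0,\log2]$.

### Step 2: two coordinates

Choose $S\in\mathcal F$ with
$$\frac r{\log4}<\mu(S)<\frac{2r}{\log12}.$$
Lemma 2.1 with $k=4$ gives $a,b:X\to\{0,1\}$, vanishing off $S$, with $\xi\subseteq\langle a,b\rangle\vee\mathcal F$. Fix $\ell,a,b$ from now on.

Call $(\mathcal F',S')$ *admissible* if $\mathcal F'\supseteq\mathcal F$ is a factor, $S'\in\mathcal F'$, the functions $a\mathbf 1_{X\setminus S'}$ and $b\mathbf 1_{X\setminus S'}$ are $\mathcal F'$-measurable, and
$$h(a\mid\mathcal F'\vee\langle b\rangle)+h(b\mid\mathcal F'\vee\langle a\rangle)>\mu(S')\log3. \tag{3}$$

The pair $(\mathcal F,S)$ is admissible. Indeed, (F1) gives $r\le\mu(S)\log2+h(a\mid\mathcal F\vee\langle b\rangle)$, and likewise with $a$ and $b$ interchanged. So the left side of (3) is at least $2r-\mu(S)\log4>\mu(S)\log3$.

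Put $A_0=\{a=b=0\}$ and $A_1=\{a=b=1\}$.

**Lemma 3.1.** *Let $(\mathcal F',S')$ be admissible, let $f$ be an $\mathcal F'$-measurable Borel function with finitely many values, and let $X_1$ be conull. Then there are $x\in A_0\cap X_1$ and $y\in A_1\cap X_1$ such that:*

* *$f(gx)=f(gy)$ for all $g\in G$;*
* *$(gx,gy)\notin A_0\times A_1$ for all $g\notin N$.*

*Proof.* Let $\mathcal G=\mathcal F'\vee\mathcal P^-(a)\vee\mathcal P^+(b)$. The chain rule, Lemma 2.2 and (3) give
$$\begin{aligned}
H(a,b\mid\mathcal G)&=H(a\mid\mathcal G)+H(b\mid\mathcal G\vee\sigma(a))\\
&\ge H\big(a\mid\mathcal F'\vee\langle b\rangle\vee\mathcal P^-(a)\big)+H\big(b\mid\mathcal F'\vee\langle a\rangle\vee\mathcal P^+(b)\big)\\
&>\mu(S')\log3 .
\end{aligned}$$
Off $S'$, the value of $(a,b)$ is determined by $\mathcal G$. Hence, with positive probability, the conditional law of $(a,b)$ given $\mathcal G$ charges all four values.

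Let $\Theta$ be the Borel map that records a countable generating family for $\mathcal F'$, all the functions $f\circ g$ and $\ell\circ g$, and the functions defining $\mathcal P^-(a)$ and $\mathcal P^+(b)$. It generates $\mathcal G$. Shrink $X_1$ so that (2) holds on it, and disintegrate $\mu$ over $\Theta$. Some fibre then contains both a point $x\in A_0\cap X_1$ and a point $y\in A_1\cap X_1$.

For these points, $f(gx)=f(gy)$ and $\ell(gx)=\ell(gy)$ for all $g$. Let $g\notin N$. If $\ell(gx)<\ell(x)$, then $a(gx)=a(gy)$. If $\ell(gx)>\ell(x)$, then $b(gx)=b(gy)$. Either equality excludes $(gx,gy)\in A_0\times A_1$. ∎

### Step 3: from measurable sets to open sets

By regularity, choose compact sets $C_i\subseteq A_i\cap X_0$ and disjoint open sets $U_i\supseteq C_i$, for $i=0,1$, so that the four sets $A_i\setminus C_i$ and $U_i\setminus C_i$ have very small measure. Let $Q$ be the vector of their four indicator functions.

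By (F1), adjoining $\langle Q\rangle$ to $\mathcal F$ lowers the left side of (3) by at most $2H(Q)$. So we may make the choice so that $(\mathcal F\vee\langle Q\rangle,S)$ is admissible.

Let $x,y$ be any pair given by Lemma 3.1 for a function $f$ that determines $Q$. We claim that
$$(x,y)\in C_0\times C_1,\qquad (gx,gy)\notin U_0\times U_1\quad\text{for all }g\notin N. \tag{4}$$

If $x\in A_0\setminus C_0$, then $Q(x)=Q(y)$ would put $y$ in $A_0$, which is false. So $x\in C_0$, and similarly $y\in C_1$.

Now suppose $(gx,gy)\in U_0\times U_1$. If $gx\notin C_0$, then $Q(gx)=Q(gy)$ would put $gy$ in $U_0$, which is disjoint from $U_1$. So $gx\in C_0$, and similarly $gy\in C_1$. Thus $(gx,gy)\in A_0\times A_1$, which forces $g\in N$.

This proves (4). Since $N$ is finite, $(x,y)\in X_0\times X_0$ is not recurrent.

### Step 4: almost every point

The non-recurrent pairs form an invariant Borel set. So the set of points that have a partner in $X_0$ is analytic and invariant, hence null or conull. If it were null, we could apply Step 3 to a conull subset of $X_0$ disjoint from it and get a contradiction. This proves Theorem A(1). ∎

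### Proof of Corollary B

By the variational principle [KL, Chapter 10], it suffices to show that every invariant measure $\mu$ has sofic entropy $h_\Sigma(\mu)\le0$.

Let $(Y,\lambda)$ be a Bernoulli shift with base entropy $\varepsilon>0$, and let $\mu=\int\nu\,d\kappa(\nu)$ be the ergodic decomposition. Taking the product with a Bernoulli shift does not lower sofic entropy [Au]. Sofic entropy is at most the average Rokhlin entropy of the ergodic components [AS, Proposition 1.10 and Corollary 1.3]. Therefore
$$h_\Sigma(\mu)\le h_\Sigma(\mu\times\lambda)\le\int h^{\rm Rok}(X\times Y,\nu\times\lambda)\,d\kappa(\nu).$$

If $\nu$ has finite stabilizers, then $h^{\rm Rok}(X,\nu)=0$ by Theorem A. If $\nu$ has infinite stabilizers, we use that a factor with infinite stabilizers of a free action has zero outer Rokhlin entropy [AS, Theorem 1.11(ii)].

In both cases the $X$-coordinate of $X\times Y$ is determined by the translates of a partition of arbitrarily small entropy. So the integrand is at most $\varepsilon$, and we let $\varepsilon\to0$. For amenable groups, topological sofic entropy is the usual topological entropy [KL, Chapter 10]. ∎

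## 4. Making the pair mean asymptotic

We prove Theorem A(2), keeping the notation of Section 3. Now $G$ is amenable and $\mathcal F$ is a free factor.

For free actions of amenable groups, relative Rokhlin entropy equals relative Kolmogorov–Sinai entropy [AS, Corollary 1.9]. Apply this to factors containing $\mathcal F$. It shows that, for $\mathcal F'\supseteq\mathcal F$ and finite $\zeta$, the number $h(\zeta\mid\mathcal F')$ is the usual relative entropy of the process $\zeta$. We therefore have the standard infimum and addition formulas:
$$h(\zeta\mid\mathcal F')=\inf_W\frac{H(\zeta^W\mid\mathcal F')}{|W|},\qquad h(\zeta\mid\mathcal F')=h(\alpha\mid\mathcal F')+h(\zeta\mid\mathcal F'\vee\langle\alpha\rangle). \tag{5}$$
Here $\zeta^W(x)=(\zeta(wx))_{w\in W}$, and $\alpha$ is any function of $\zeta$.

**Lemma 4.1.** *Let $(\mathcal F',S')$ be admissible, let $\zeta:X\to\mathbb N$ have finite range and determine $(a,b)$, and let $p=2^{-k}$ with $k\geq1$. Then there are $R\in\mathcal F$ and a nonempty finite $W\subseteq G$ such that:*

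* *$(\mathcal F'\vee\langle\zeta\mathbf 1_{X\setminus R}\rangle,\ S'\cap R)$ is admissible;*
* *$|\{w\in W:wx\in R\}|\le2p|W|$ for almost every $x$.*

*Proof.* By the Ornstein–Weiss and Dye theorems [KL, Chapter 4], the orbit relation of the factor $\mathcal F$ is isomorphic to the relation of eventual equality on $\{0,1\}^{\mathbb N}$ with fair coin measure. Let $R_j$ be the event that digits $j+1,\dots,j+k$ vanish. Then
$$\mu(R_j)\to p,\qquad \mu(gR_j\triangle R_j)\to0\quad\text{for all }g\in G. \tag{6}$$

Consider the finite classes obtained by varying the first $j+k$ digits. The set $R_j$ occupies a fraction $p$ of each class. For a finite $V\subseteq G$, call a class *bounded* if it lies in $Vx$ for each of its points $x$. Choose $V=V_j$ so large that the unbounded classes have total measure less than $1/j$, and delete them from $R_j$. Then (6) still holds. Moreover, almost surely,
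$$|\{w\in W:wx\in R_j\}|\le p|V_jW|$$
for every finite $W$. By amenability, each $R_j$ satisfies the second conclusion for some $W$. It remains to prove the first conclusion for large $j$.

By (6) and ergodicity, $\mathbf 1_{R_j}\to p$ weakly in $L^2(\mu)$. Let $\mathcal E\supseteq\mathcal F$ be a factor, and let $H_x$ denote entropy for the conditional measure at $x$ given $\mathcal E$. For fixed finite $W$, the function $(\zeta\mathbf 1_{R_j})^W$ vanishes off $W^{-1}R_j$. Hence
$$H\big((\zeta\mathbf 1_{R_j})^W\mid\mathcal E\big)\le\int_{W^{-1}R_j}H_x(\zeta^W)\,d\mu(x)\longrightarrow p\,H(\zeta^W\mid\mathcal E).$$
By (5), and the same argument for the complements,
$$\limsup_j h(\zeta\mathbf 1_{R_j}\mid\mathcal E)\le p\,h(\zeta\mid\mathcal E),\qquad\limsup_jh(\zeta\mathbf 1_{X\setminus R_j}\mid\mathcal E)\le(1-p)\,h(\zeta\mid\mathcal E). \tag{7}$$

Put $\mathcal E_j=\mathcal E\vee\langle\zeta\mathbf 1_{X\setminus R_j}\rangle$, and let $\alpha$ be a function of $\zeta$. By (F1),
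$$h(\zeta\mid\mathcal E)\le h(\zeta\mathbf 1_{X\setminus R_j}\mid\mathcal E)+h(\alpha\mid\mathcal E_j)+h(\zeta\mathbf 1_{R_j}\mid\mathcal E\vee\langle\alpha\rangle).$$
Apply (7) to the first and last terms on the right, and then use (5). This gives
$$\liminf_jh(\alpha\mid\mathcal E_j)\ge p\,h(\alpha\mid\mathcal E).$$

Use this with $(\alpha,\mathcal E)=(a,\mathcal F'\vee\langle b\rangle)$ and with $(b,\mathcal F'\vee\langle a\rangle)$. Since $\mu(S'\cap R_j)\to p\mu(S')$, inequality (3) holds for the new pair when $j$ is large. The measurability requirements hold because $\zeta$ determines $(a,b)$. ∎

Start from $(\mathcal F\vee\langle Q\rangle,S)$ and apply Lemma 4.1 repeatedly. At stage $i$ use $p=2^{-i}$, and a function $\zeta_i$ that determines $(a,b)$ and has level sets of diameter at most $2^{-i}$. Call the resulting sets $R^{(i)}$ and $W_i$. Let $X_1$ be an invariant conull set on which all the frequency bounds hold.

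After stage $n$, apply Lemma 3.1 with $f$ recording $Q$ and the functions $\zeta_i\mathbf 1_{X\setminus R^{(i)}}$ and $\mathbf 1_{R^{(i)}}$ for $i\le n$. We obtain a pair $(x_n,y_n)$ that satisfies (4) and
$$\frac1{|W_i|}\sum_{w\in W_i}d(wgx_n,wgy_n)\le2^{-i}(1+2\operatorname{diam}X)\qquad(g\in G,\ i\le n).$$

All these conditions, including (4), are closed. So any limit point $(x,y)$ of the sequence satisfies (4) and (1). It lies in $C_0\times C_1\subseteq X_0\times X_0$. Condition (1) is Borel and invariant, so Step 4 applies unchanged. This proves Theorem A(2). ∎

## 5. Doubly minimal models

In this section $G$ satisfies $(*)$, and $(X,\mu)$ is a free ergodic action with zero Rokhlin entropy.

A *window* is a finite symmetric subset of $G$ containing $e$. A set $M\subseteq G$ is *$E$-separated* if $m'\notin Em$ for all distinct $m,m'\in M$. The shift action is $(g\omega)(h)=\omega(hg)$. A pattern $u$ on $F$ *occurs in $\omega$ at $g$* if $(g\omega)|_F=u$. An *embedding* of $X$ is an equivariant Borel map that is injective on a conull set.

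### 5.1 Marker shifts

Let $E$ be a window. For $\omega\in\{0,1,\dots,2|E|^3\}^G$, call $m$ a *marker* if $\omega(m)\ne0$, and call $\omega(m)$ its *label*. Two distinct markers $m,m'$ *conflict* if $m'\in Em$, or if $m'\in E^3m$ and their labels are equal.

Let $\Omega(E)$ be the subshift of conflict-free configurations that have a marker in every set $Eg$.

No $s\in E\setminus\{e\}$ fixes a point $\omega\in\Omega(E)$. Indeed, $\omega$ has a marker $m\in E$. If $s\omega=\omega$, then $ms=(msm^{-1})m\in E^3m$ is another marker with the same label.

**Greedy constructions.** Let $P$ be a window, and let $Y$ be a subshift in which no element of $P\setminus\{e\}$ has a fixed point. By compactness, $Y$ has a finite clopen partition $V_1,\dots,V_r$ with $sV_i\cap V_i=\emptyset$ for all $s\in P\setminus\{e\}$. Given $y\in Y$, process the sites $g$ with $gy\in V_i$ in round $i$. Sites processed in the same round are $P$-separated. We can therefore do the following, continuously and equivariantly in $y$.

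* **(G1)** Choose a maximal $P$-separated subset of a set of sites that depends continuously and equivariantly on $y$.
* **(G2)** If $P\supseteq E^3$, extend a conflict-free configuration, depending continuously and equivariantly on $y$, to a point of $\Omega(E)$ by adding markers.

For (G2), when $g$ is processed and $Eg$ contains no marker, put a marker at $g$ with the least label not present in $E^3g$. This label is at most $|E|^3$.

**Lemma 5.1.** *$X$ embeds in $\Omega(E)$ for every window $E$.*

*Proof.* By freeness, $X$ has a countable Borel partition into sets $V_i$ with $sV_i\cap V_i=\emptyset$ for $s\in E^3\setminus\{e\}$. Run the procedure of (G2) from the empty configuration, with countably many rounds. This gives an equivariant Borel map $X\to\Omega(E)$ that uses only labels at most $|E|^3$.

Let $\mathcal F$ be the factor it generates, and let $S\in\mathcal F$ be the event that $e$ is a marker. Then $\mu(S)>0$, so $X$ has a generating partition of entropy less than $\mu(S)\log 2$. Lemma 2.1 gives $c:X\to\{0,1\}$, vanishing off $S$, such that $\langle c\rangle\vee\mathcal F$ is the whole $\sigma$-algebra. Add $|E|^3c(gx)$ to the label at each marker $g$. This creates no conflicts, and the resulting map is an embedding. ∎

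### 5.2 Sparse instructions that display every pair

**Lemma 5.2.** *For every window $K$ there is a conjugation-invariant window $L\subseteq\Delta$ with the following property. Let $J$ be a nonempty finite set, $p\in(0,1)$, and $P$ a window. Then there are a window $E'\supseteq P$ and a continuous equivariant map*
$$w:\Omega(E')\to(J\sqcup\{\varnothing\})^G$$
*such that:*

* *(a) the support $\{g:w(\omega)(g)\neq\varnothing\}$ is $K$-separated for every $\omega$;*
* *(b) $\nu\{\omega:w(\omega)(e)\ne\varnothing\}\le p$ for every invariant probability measure $\nu$;*
* *(c) every $w(\omega)$ takes every value in $J$;*
* *(d) if $\omega'\notin L\omega$, then $g\mapsto(w(\omega)(g),w(\omega')(g))$ takes every value in $J\times J$.*

*Proof.* Let $L$ be the set of all conjugates of elements of $K^2\cap\Delta$. By Neumann's lemma there is $\tau\in G$ with
$$\tau(K^2\setminus\Delta)\tau^{-1}\cap(K^2\setminus\Delta)=\emptyset .$$
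Consequently,
$$\text{if }s\notin L\text{ and }b\in G,\text{ then }fsf^{-1}\notin K^2\text{ for some }f\in\{b,\tau b\}. \tag{8}$$

**Scales.** Fix a window $D_0\supseteq K\cup L\cup P\cup\{\tau\}$. If $\Delta$ is infinite, require also that $D_0$ generate $G$. For a large window $B$, put
$$D=D_0BD_0,\qquad E'=D^9 .$$
Thus $|B|\le|D|\le|D_0|^2|B|$.

If $\Delta$ is trivial, $B$ is arbitrary. If $\Delta$ is infinite, we take $B$ from a sequence of conjugation-invariant windows with $|B|\to\infty$ and $|B^{20}|/|B|$ bounded. Such a sequence exists, as follows.

If $\Delta$ is a torsion group, use the finite normal subgroups given by Dicman's lemma. Otherwise take an element of $\Delta$ of infinite order. The common centralizer of its conjugates is a normal subgroup of finite index, so it contains a nontrivial power of that element. The conjugates $z_1,\dots,z_r$ of this power commute. Take $B=\{z_1^{n_1}\cdots z_r^{n_r}:|n_i|\le n\}$. Then $B^{20}$ is covered by $20^r$ translates of $B$.

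**Types.** Define the *type* of a marker $m$ of $\omega\in\Omega(E')$ to be its label if $\Delta$ is trivial, and the pattern $(m\omega)|_{D^{19}}$ if $\Delta$ is infinite. Let $\Lambda$ be the set of types.

The size of $\Lambda$ is bounded by a polynomial in $|B|$. In the first case, $|\Lambda|\le2|D|^{27}$. In the second case, the sets $Dm$ for distinct markers are disjoint. So the number of markers in a type is at most
$$|D^{20}|/|D|\le|D_0|^{40}|B^{20}|/|B|\le C,$$
where $C$ is an integer independent of $B$. Hence $|\Lambda|\le(1+2|D|^{46})^C$.

**Templates.** Add one extra type $\circ$. Put $T_\circ=D$, and $T_\lambda=D^4$ for $\lambda\in\Lambda$. We claim that for large $B$ there are maps $W_\lambda:G\to J\sqcup\{\varnothing\}$, for $\lambda\in\Lambda\cup\{\circ\}$, which have $K$-separated supports and satisfy:

* **(T1)** $|T_\lambda\cap\operatorname{supp}W_\lambda|\le p|T_\lambda|$.
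* **(T2)** Let $g,g'\in D^3$ and $u,v\in J$. If $\lambda\ne\lambda'$ or $g'g^{-1}\notin L$, then some $f\in D$ has $W_\lambda(fg)=u$ and $W_{\lambda'}(fg')=v$.

Take independent random variables $\rho(\lambda,g)$, each equal to $\varnothing$ with probability $1-p/2$ and otherwise uniform on $J$. Let $W_\lambda(g)=\rho(\lambda,g)$ if $\rho(\lambda,\cdot)$ equals $\varnothing$ on $Kg\setminus\{g\}$, and let $W_\lambda(g)=\varnothing$ otherwise. The supports are $K$-separated. Each value in $J$ has probability
$$q=\frac{p}{2|J|}(1-p/2)^{|K|-1}.$$
By Hoeffding's inequality, each instance of (T1) fails with probability at most $e^{-p^2|B|/2}$.

Fix an instance of (T2). Call $f\in D$ *good* if the index sets $\{\lambda\}\times Kfg$ and $\{\lambda'\}\times Kfg'$ are disjoint. If $\lambda\ne\lambda'$, every $f$ is good. Otherwise $f$ is good exactly when $fg'g^{-1}f^{-1}\notin K^2$, and (8) gives at least $|B|/2$ good elements.

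A good $f$ succeeds with probability $q^2$. Its success depends only on the variables in its two index sets, and these meet the index sets of at most $4|K|^2$ elements of $D$, itself included. So there are at least $|B|/(8|K|^2)$ independent trials. The instance fails with probability at most $\exp(-q^2|B|/(8|K|^2))$.

The number of instances of (T1) and (T2) is polynomial in $|B|$. A union bound proves the claim. Fix such $B$ and templates.

**Tiles.** Let $M$ be the marker set of $\omega\in\Omega(E')$. Each $m\in M$ is the centre of a *large tile* $D^4m$, whose type is that of $m$. By (G1), choose a maximal $D^3$-separated subset of $G\setminus D^6M$. Each point $z$ of this subset is the centre of a *small tile* $Dz$, of type $\circ$.

Since $M$ is $D^9$-separated, distinct tiles $T,T'$ satisfy $DT\cap T'=\emptyset$. On a tile with centre $m$ and type $\lambda$, put
$$w(\omega)(tm)=W_\lambda(t)\qquad(t\in T_\lambda).$$
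Put $w(\omega)=\varnothing$ off the tiles. This map is continuous and equivariant, and it satisfies (a).

For (b), let $\nu_\lambda$ be the probability that $e$ is the centre of a tile of type $\lambda$. Disjointness and invariance give $\sum_\lambda\nu_\lambda|T_\lambda|\le1$. The probability in (b) equals $\sum_\lambda\nu_\lambda|T_\lambda\cap\operatorname{supp}W_\lambda|$, which is at most $p$ by (T1).

For (c), apply (T2) to the type $\lambda$ of any large tile, with $\lambda'=\circ$ and $g=g'=e$.

**Proof of (d).** Suppose that $(w(\omega),w(\omega'))$ omits a value $(u,v)\in J\times J$. Let $m$ be a marker of $\omega$, of type $\lambda$.

There are a point $z\in D^3m$ and a tile of $\omega'$, with centre $m'$ and type $\lambda'$, such that either the tile is large and $z\in D^3m'$, or it is small and $z=m'$. Indeed, the first alternative is available if $m\in D^6m'$ for a marker $m'$ of $\omega'$. Otherwise the second is available, by maximality of the set of small centres.

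Put $g=zm^{-1}$ and $g'=zm'^{-1}$, both in $D^3$. For every $f\in D$,
$$w(\omega)(fz)=W_\lambda(fg),\qquad w(\omega')(fz)=W_{\lambda'}(fg').$$
By (T2), we must have $\lambda'=\lambda$ and $g'g^{-1}=z(m'^{-1}m)z^{-1}\in L$. Thus, for every marker $m$ of $\omega$, there is $t(m)\in L$ such that $mt(m)$ is a marker of $\omega'$ of the same type.

If $\Delta$ is trivial, then $L=\{e\}$. Every marker of $\omega$ is then a marker of $\omega'$ with the same label. Marker sets are maximal $E'$-separated sets, so $\omega=\omega'$.

If $\Delta$ is infinite, equality of types says that
$$\omega(h)=\omega'(h\,t(m))\qquad\text{for }h\in D^{19}m. \tag{9}$$
Let $m_2\in D^{19}m$ be another marker of $\omega$. Then $m_2t(m)$ and $m_2t(m_2)$ are both markers of $\omega'$. They differ on the left by an element of $L^2\subseteq E'$, so they coincide. Hence $t(m_2)=t(m)$.

Since $D$ generates $G$ and $D^9M=G$, any two markers of $\omega$ are joined by a chain of such steps. So $t(m)$ is a constant $t$, and (9) gives $\omega=t\omega'$. In both cases $\omega'\in L\omega$. ∎

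### 5.3 Inserting patterns

**Proposition 5.3.** *Let $\varphi:X\to\Omega=\Omega(E)$ be an embedding, let $F$ and $P$ be windows, and let $0<\varepsilon\le1/2$. Put $J=\{\omega|_F:\omega\in\Omega\}$. Then there are a window $E'\supseteq P$, an embedding $\varphi':X\to\Omega'=\Omega(E')$, a continuous equivariant map $\pi:\Omega'\to\Omega$, and a conjugation-invariant window $L\subseteq\Delta$ such that:*

* *(i) $\pi\varphi'(x)$ and $\varphi(x)$ agree on $F$ with probability greater than $1-\varepsilon$;*
* *(ii) every pattern in $J$ occurs in every $\pi(\omega)$;*
* *(iii) if $\omega'\notin L\omega$, then for all $u,v\in J$ there is a site at which $u$ occurs in $\pi(\omega)$ and $v$ occurs in $\pi(\omega')$;*
* *(iv) some point of $\pi(\Omega')$ is fixed by no element of $L\setminus\{e\}$.*

*Proof.* Let $K=FE^5F$, and take $L$ from Lemma 5.2. Almost every $\varphi(x)$ has trivial stabilizer. So there is a window $F^+\supseteq F$ such that, with probability greater than $1/2$, the pattern $\varphi(x)|_{F^+}$ rules out invariance under each element of $L\setminus\{e\}$. We prove (i) with $F^+$ in place of $F$, which also gives (iv).

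Choose $p>0$ with $p|F^+||FE^5|<\varepsilon/2$. Take $E'\supseteq P\cup E^3$ and $w$ from Lemma 5.2, and $\varphi'$ from Lemma 5.1.

Since $\varphi'$ is an embedding, $\varphi(x)(e)$ is a measurable function of $\varphi'(x)$. Approximate it by a function of finitely many coordinates. This gives a continuous equivariant map $\psi$, from $\Omega'$ to the full shift on the alphabet of $\Omega$, such that
$$\mu\{x:\psi\varphi'(x)(e)\ne\varphi(x)(e)\}<\frac{\varepsilon}{2|F^+||E^4|}.$$

For each $u\in J$, fix an extension $\tilde u\in\Omega$. Given $\omega\in\Omega'$, form a configuration with two kinds of markers.

* *Inserted markers.* Whenever $w(\omega)(g)=u\in J$ and $f\in EF$ is a marker of $\tilde u$, put a marker at $fg$ with label $\tilde u(f)$.
* *Retained markers.* Keep each marker of $\psi(\omega)$ that lies outside $E^4F\cdot\operatorname{supp}w(\omega)$ and conflicts with no other marker of $\psi(\omega)$.

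Markers inserted from different sites do not conflict, because $\operatorname{supp}w(\omega)$ is $FE^5F$-separated. By construction there are no other conflicts. Use (G2) to extend this configuration to $\pi(\omega)\in\Omega$.

If $w(\omega)(g)=u$, then $u$ occurs in $\pi(\omega)$ at $g$. To see this, let $f\in F$. If $u(f)\neq0$, that label was inserted at $fg$. If $u(f)=0$, then $\tilde u$ has a marker in $Ef\setminus\{f\}$. That marker was inserted, so $fg$ is not a marker. Now (ii) and (iii) follow from Lemma 5.2(c),(d).

Finally, fix $h\in F^+$. Suppose that $\psi\varphi'(x)=\varphi(x)$ on $E^4h$, and that $FE^5h$ misses the support of $w(\varphi'(x))$. The configuration $\varphi(x)$ has a marker $m\in Eh$, and under these assumptions $m$ is retained. If $m=h$, then $\pi\varphi'(x)$ and $\varphi(x)$ have the same label at $h$. Otherwise neither has a marker at $h$.

A union bound shows that the assumptions hold for all $h\in F^+$ with probability greater than $1-\varepsilon$. ∎

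### 5.4 Proof of Theorem C

Fix windows $P_n$ increasing to $G$, and Borel sets $A_1,A_2,\dots$ generating the $\sigma$-algebra of $X$. Start with an embedding $\varphi_1:X\to\Omega_1=\Omega(P_1)$.

We construct marker shifts $\Omega_n$, embeddings $\varphi_n$, maps $\pi_n:\Omega_{n+1}\to\Omega_n$, and windows $F_n,L_n$. Write $\pi_{k,n}:\Omega_n\to\Omega_k$ for the compositions. Given $\Omega_n$ and $\varphi_n$, choose a window $F_n\supseteq P_n$ so large that:

1. for $k<n$, the pattern $\omega|_{F_n}$ determines $\pi_{k,n}(\omega)$ on $F_k\cup P_n$;
2. each of $A_1,\dots,A_n$ is within $2^{-n}$ in measure of a set determined by $\varphi_n(x)|_{F_n}$;
3. if $n>1$, some $F_n$-pattern of $\Omega_n$ forces $\pi_{n-1}(\omega)$ to be fixed by no element of $L_{n-1}\setminus\{e\}$.

Condition 3 can be met because the property in (iv) is open. Apply Proposition 5.3 with $F_n$, $P_{n+1}$ and $\varepsilon=2^{-n}$ to obtain $\Omega_{n+1},\varphi_{n+1},\pi_n,L_n$. Let $J_n$ be the set of $F_n$-patterns of $\Omega_n$. It has at least two elements, since labels may be permuted.

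Let
$$Z=\Big\{(z_n)\in\prod_n\Omega_n:\ \pi_n(z_{n+1})=z_n\text{ for all }n\Big\}.$$
This is a nonempty $G$-system. It is free, since no element of $P_n\setminus\{e\}$ has a fixed point in $\Omega_n$.

**Minimality.** The sets $[u]=\{z:z_n|_{F_n}=u\}$, for $u\in J_n$, partition $Z$. By condition 1 their diameters tend to zero as $n\to\infty$. By (ii), every orbit meets each of them. Hence $Z$ is minimal. Being infinite, it has no isolated points.

**Each coordinate map is injective.** The set of $z\in Z$ for which $z_n$ is fixed by some element of $L_n\setminus\{e\}$ is closed and invariant. By condition 3 it misses a nonempty set $[u]$ with $u\in J_{n+1}$. So it is empty.

Suppose $z_n=z'_n$. Since $|J_n|\ge2$, property (iii) gives $z'_{n+1}=tz_{n+1}$ for some $t\in L_n$. Then $tz_n=z_n$, so $t=e$ and $z'_{n+1}=z_{n+1}$. By induction $z=z'$. In particular, $Z$ is conjugate to a subshift of $\Omega_1$.

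**Pairs.** Let $z'\notin\Delta z$. By injectivity, $z'_{n+1}\notin L_nz_{n+1}$ for every $n$. By (iii), the orbit of $(z,z')$ meets $[u]\times[v]$ for all $u,v\in J_n$ and all $n$. It is therefore dense. The pair is recurrent because $Z\times Z$ has no isolated points.

Now let $z'=tz$ with $t\in\Delta$. Choose a normal subgroup $G_0$ of finite index that centralizes $t$. The space $Z$ is the union of the finitely many translates of one $G_0$-minimal set. So $z$ is recurrent under $G_0$, and hence so is $(z,tz)$. Thus $Z$ is doubly recurrent.

**The measure.** By (i) and Borel–Cantelli, for almost every $x$ there is $n_0$ such that $\pi_n\varphi_{n+1}(x)=\varphi_n(x)$ on $F_n$ for all $n\ge n_0$. By condition 1, the limits
$$\Phi_k(x)=\lim_{n\to\infty}\pi_{k,n}\varphi_n(x)$$
exist, and $\Phi_k(x)=\varphi_k(x)$ on $F_k$ for $k\ge n_0$.

The map $\Phi=(\Phi_k)_k$ is equivariant and takes values in $Z$. By condition 2, every $A_i$ is $\Phi$-measurable modulo null sets. Hence $\Phi$ is an isomorphism from $(X,\mu)$ to $(Z,\Phi_*\mu)$. ∎

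## 6. Two limitations

### Proof of Proposition E

The mechanism is that entropy can increase under finite-to-one factors of free-group actions; compare [GS].

Let $G=F_2\times\{e,\sigma\}$, with $F_2$ free on $s_1,s_2$. Over a group containing $F_2$, every nontrivial Bernoulli shift factors onto every Bernoulli shift [B3]. Following [B4], let $X$ be an inverse limit of nontrivial Bernoulli $G$-shifts $X_n$, with finite bases of entropy at most $2^{-n}$. This action is free and ergodic. For every $m$, the base partitions with $n\ge m$ jointly generate, so $h^{\rm Rok}(X)=0$.

The quotient $Y=X/\sigma$ is a free ergodic action of $F_2$. We claim that $h^{\rm Rok}(Y)\ge\log2$.

For a partition $\alpha$ of finite entropy, put
$$\Psi(\alpha)=H(\alpha,\alpha\circ s_1)+H(\alpha,\alpha\circ s_2)-3H(\alpha)\le H(\alpha).$$
Let $\alpha_r$ be the join of the translates of $\alpha$ by the ball of radius $r$ in $F_2$. Bowen proved that $\Psi(\alpha_r)$ is non-increasing in $r$ [B1]. He also proved that its limit, the $f$-invariant, is nonnegative for every finite partition of a Bernoulli $F_2$-shift [B2, Corollary 1.8].

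Each $X_n$ is a Bernoulli $F_2$-shift, and $\Psi$ is continuous in the Rokhlin metric $H(\alpha\mid\beta)+H(\beta\mid\alpha)$. So $\Psi\ge0$ on all finite-entropy partitions of $X$.

Choose a measurable $\theta:X\to\mathbb Z/2$ with $\theta(\sigma x)=\theta(x)+1$. It is uniformly distributed and independent of the factor $Y$. The functions $\kappa_i=\theta\circ s_i-\theta$ are $Y$-measurable. For a finite-entropy partition $\gamma$ of $Y$, we therefore have
$$H(\gamma,\theta)=H(\gamma)+\log2,$$
$$H(\gamma,\theta,\gamma\circ s_i,\theta\circ s_i)\le H(\gamma,\gamma\circ s_i)+H(\kappa_i\mid\gamma)+\log2.$$
It follows that
$$0\le\Psi(\gamma\vee\theta)\le\Psi(\gamma)+H(\kappa_1\mid\gamma)+H(\kappa_2\mid\gamma)-\log2 .$$
If $\alpha$ is a finite-entropy generator of $Y$, take $\gamma=\alpha_r$ and let $r\to\infty$. This gives $H(\alpha)\ge\log2$, proving the claim.

If $Z$ is any model of $X$, then $Z/\sigma$ is a model of $Y$. By Theorem A it contains a pair that is not recurrent under $F_2$. Any lift of this pair to $Z\times Z$ is not recurrent under $G$. ∎

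### Naive entropy does not suffice

Sofic entropy cannot be replaced by naive entropy in Corollary B. Form the same kind of inverse limit over $F_2$ itself, and let $Z$ be its model from Theorem C.

The base partition $\alpha$ of the first Bernoulli factor satisfies $H(\alpha^W)=|W|H(\alpha)$ for every finite $W$. Choose a finite clopen partition $\beta$ of $Z$ with $H(\alpha\mid\beta)<H(\alpha)/2$. Then
$$H(\beta^W)\ge H(\alpha^W)-|W|H(\alpha\mid\beta)\ge|W|H(\alpha)/2 .$$
So $\beta^W$ has at least $e^{|W|H(\alpha)/2}$ nonempty atoms for every finite $W$. Thus $Z$ has positive naive topological entropy, although every off-diagonal pair in $Z\times Z$ has a dense orbit.

## References

[AS] A. Alpeev and B. Seward, *Krieger's finite generator theorem for actions of countable groups III*, Ergodic Theory Dynam. Systems 41 (2021). Numbering as in arXiv:1705.09707.

[Au] T. Austin, *Additivity properties of sofic entropy and measures on model spaces*, Forum Math. Sigma 4 (2016).

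[BDP] N. Bitar, S. Donoso and S. Petite, *Non-determinism in group actions and topological minimal self-joinings*, arXiv:2609.26479 (2026).

[B1] L. Bowen, *A measure-conjugacy invariant for free group actions*, Ann. of Math. 171 (2010).

[B2] L. Bowen, *The ergodic theory of free group actions: entropy and the f-invariant*, Groups Geom. Dyn. 4 (2010).

[B3] L. Bowen, *Weak isomorphisms between Bernoulli shifts*, Israel J. Math. 183 (2011).

[B4] L. Bowen, *Zero entropy is generic*, Entropy 18 (2016).

[DW] T. Downarowicz and M. Więcek, *Asymptotic pairs in topological actions of amenable groups*, arXiv:2303.12923.

[FTV] J. Frisch, O. Tamuz and P. Vahidi Ferdowsi, *Strong amenability and the infinite conjugacy class property*, Invent. Math. 218 (2019).

[GS] D. Gaboriau and B. Seward, *Cost, $\ell^2$-Betti numbers and the sofic entropy of some algebraic actions*, J. Anal. Math. 139 (2019).

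[GJS] S. Gao, S. Jackson and B. Seward, *A coloring property for countable groups*, Math. Proc. Cambridge Philos. Soc. 147 (2009).

[H] M. Hochman, *Some remarks about self-products and entropy*, Ergodic Theory Dynam. Systems 45 (2025), 2183–2193.

[KL] D. Kerr and H. Li, *Ergodic Theory: Independence and Dichotomies*, Springer, 2016.

[OW] D. Ornstein and B. Weiss, *Mean distality and tightness*, Proc. Steklov Inst. Math. 244 (2004).

[S1] B. Seward, *Krieger's finite generator theorem for actions of countable groups I*, Invent. Math. 215 (2019). Numbering as in arXiv:1405.3604.

[S2] B. Seward, *Weak containment and Rokhlin entropy*, arXiv:1602.06680.

[ST] B. Seward and R. Tucker-Drob, *Borel structurability on the 2-shift of countable groups*, Ann. Pure Appl. Logic 167 (2016).

[W] B. Weiss, *Multiple recurrence and doubly minimal systems*, Contemp. Math. 215 (1998).
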